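\documentclass{amsart}
\usepackage{amssymb}
\def\d{\delta}
\def\k{\kappa}
\def\ra{\rightarrow}
\def\h{\hat{\ }}
\def\bZ{{\mathbb Z}}
\def\bV{{\mathbb V}}
\def\bT{{\bf T}}
\def\bU{{\bf U}}
\def\cO{{\mathcal O}}
\def\cM{{\mathcal M}}
\def\cD{{\mathcal D}}
\def\cK{{\mathcal K}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Eigenforms of arbitrary order]{Hecke operators on differential modular forms mod $p^m$ and in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F33, 11F85}

\begin{abstract}
The primitive $\d$-series of arbitrary order that are eigenvectors of all Hecke operators and come from $\d$-modular forms are determined modulo every power of $p$ and in characteristic zero. On the ordinary locus, for weights of degree $\k\geq 0$, they correspond bijectively to the eigenforms mod $p^m$, respectively the $p$-adic eigenforms, of weight $\k+2$. Buium and Saha treated series of order $1$ mod $p$. The proof rests on a description of the domain of the Hecke operator at $p$, which confirms their conjecture that mod $p$ this domain contains only series of order $\leq 1$. It is also decided which of the eigenvectors come from forms without singularities at the supersingular points.
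\end{abstract}
\maketitle

\section{Introduction}

In \cite{BS} Buium and Saha classified the primitive Hecke eigenvectors among those $\d$-Fourier expansions mod $p$ which have order $1$. They asked for a classification in higher order and in characteristic zero. Both are given here, together with the intermediate case of coefficients mod $p^m$.

We first recall the language of the theory. We then state the main result (Theorem \ref{main}) and two complements, and compare them with earlier work. Statements in \cite{BS} are numbered as in its arXiv version.

\subsection{$\d$-functions \cite{char,book}}
Fix a prime $p\geq 5$. Let $k=\overline{\mathbb F}_p$, let $R$ be its ring of Witt vectors, and put $K=R[1/p]$. Write $\phi$ for the Frobenius of $R$ and $\d x=(\phi(x)-x^p)/p$. We set $R_m=R/p^mR$ and $R_\infty=R$. For a smooth affine $R$-scheme $Z$, the ring $\cO^r(Z)$ of {\it $\d$-functions of order $r$} consists of the maps $Z(R)\ra R$ given by restricted power series in the coordinates and their images under $\d,\dots,\d^r$. Its formal spectrum is the $p$-jet space $J^r(Z)$.

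\subsection{$\d$-modular forms \cite{difmod,book}}
Fix $N>4$ prime to $p$. Let $Y=Y_1(N)$ over $R$, and let $Y_{ord}$ be the open set where $E_{p-1}$ is invertible. Let $L$ be the line bundle of modular forms of weight $1$. For an affine open $X\subset Y$ with non-empty reduction, let $\bV_X\ra X$ be the ${\mathbb G}_m$-torsor attached to $L$.

A {\it weight} is a polynomial $w=\sum a_j\phi^j\in\bZ[\phi]$. We put $deg(w)=\sum a_j$ and $w(p)=\sum a_jp^j$. The module $M^r_X(w)$ of {\it $\d$-modular forms} consists of the $f\in\cO^r(\bV_X)$ on which each $\lambda\in R^\times$ acts by $\lambda^w=\prod\phi^j(\lambda)^{a_j}$. We always take $r$ so large that $a_j=0$ for $j>r$.

\subsection{$\d$-Fourier expansions}
With $\h$ denoting $p$-adic completion, put
$$S^r=R((q))[q',\dots,q^{(r)}]\h,\qquad S^r_+=R[[q]][q',\dots,q^{(r)}]\h,\qquad S=\bigcup_r S^r,$$
and extend $\d$ and $\phi$ to $S$ by $\d q^{(j)}=q^{(j+1)}$. A {\it $\d$-series over $R_m$} is an element of $S\otimes R_m$. Its {\it order} is the least $r$ for which it lies in $S^r\otimes R_m$. It is {\it holomorphic at infinity} if it lies in some $S^r_+\otimes R_m$. There are $\d$-Fourier expansion maps $E:M^r_X(w)\ra S^r$. A $\d$-series over $R_m$ {\it comes from} $M^r_X(w)$ if it is the image of an element of $E(M^r_X(w))$.

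Let $\pi$ be the specialization $q'=q''=\dots=0$, and let $U(\sum a_nq^n)=\sum a_{pn}q^n$. A $\d$-series $f$ is {\it primitive} if $U\pi f=0$.

Fix an integer $\k\geq0$ and a Dirichlet character $\epsilon$ mod $N$ with values in $R$, and put
$$e=\epsilon(p)p^\k .$$
These data define Hecke operators $T_\k(n)$, $(n,p)=1$, and $pT_\k(p)$ on $\d$-series; see Sections 2 and 3. The operator $pT_\k(p)$ is defined only on the {\it $\d$-$p$-symmetric} series. An eigenvector is always non-zero and belongs to the domain of the operator.

For $m<\infty$ we call $g\in R_m[[q]]$ {\it modular of weight $n$} if it is the expansion of a classical modular form on $\Gamma_1(N)$ over $R_m$ of weight $\equiv n$ mod $(p-1)p^{m-1}$. A series in $R[[q]]$ is {\it modular of weight $n$} if all its reductions are. This means that it is a $p$-adic modular form of weight $n$ and level $N$ in the sense of Serre \cite{Serre}.

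\subsection{Main results}

\begin{theorem}\label{main}
Let $1\leq m\leq\infty$ and $X=Y_{ord}$. There is a bijection $g\mapsto g^\sharp$, preserving eigenvalues, between the following two sets:

i) the series in $qR_m[[q]]$ that are modular of weight $\k+2$ and are eigenvectors of $T_{\k+2}(p)$ and of all $T_{\k+2}(n)$, $(n,p)=1$;

ii) the primitive $\d$-series over $R_m$, of arbitrary order and holomorphic at infinity, that are eigenvectors of $pT_\k(p)$ and of all $nT_\k(n)$, $(n,p)=1$, and come from some $M^r_X(w)$ with $deg(w)=\k$.

Every series in ii) comes from $M^2_X(\k)$.
\end{theorem}

The main step is a description of all $\d$-$p$-symmetric series (Theorem \ref{structure}). It has the following consequence.

\begin{theorem}\label{order}
For $m<\infty$, every $\d$-$p$-symmetric series over $R_m$ has order at most $m$. This bound is attained.
\end{theorem}

The next result deals with the whole curve $Y$. The {\it filtration} of a modular series over $k$ is the least weight of a classical form having that expansion.

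\begin{theorem}\label{ss}
Let $g$ be as in i) of Theorem \ref{main}, with $T_{\k+2}(p)g=\lambda_pg$.

1) If $m<\infty$, then $g^\sharp$ comes from $M^2_Y(w)$ for some $w$ of degree $\k$. So the bijection in Theorem \ref{main} also holds for $X=Y$.

2) Let $m=1$ and $\k\geq1$, and let $g$ be the expansion of a classical form of weight exactly $\k+2$. Then $g^\sharp$ comes from $M^1_Y(\k\phi)$. If moreover $g$ has filtration $\k+2$ and $\lambda_p\neq0$, then for $w$ of degree $\k$ the series $g^\sharp$ comes from some $M^r_Y(w)$ if and only if $w(p)\geq p\k$.

3) Let $m=\infty$ and $deg(w)=\k$. Then $g^\sharp$ comes from some $M^r_Y(w)$ if and only if $w=0$ and $g$ is a classical form of weight $2$.
\end{theorem}

\begin{remark}
1) The case of Theorem \ref{main} in which $m=1$, $\epsilon$ is trivial, and the series in ii) are assumed to have order $\leq1$ is \cite[Theorem 1.1]{BS}. The extensions to higher order and to characteristic zero are requested in \cite[Remark 1.2(2)]{BS}.

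2) The map $\sharp$ is defined in (\ref{sharp}). For $m=\infty$ and $g=\sum a_nq^n$ as in i), it is given by
\begin{equation}\label{explicit}
g^\sharp=\frac1p\sum_{n\geq1}\frac{a_n}{n}\left(e\,\phi^2(q)^n-\lambda_p\,\phi(q)^n+pq^n\right).
\end{equation}
For classical eigenforms this is the series $f^{\sharp,2}$ of \cite{BS}. It is conjectured in \cite[Remark 6.10]{BS}, for rational cuspidal eigenforms and large $p$, that this series comes from some $M^r_X(\k)$. For $X=Y_{ord}$, Theorem \ref{main} proves this with $r=2$, for all $p$-adic eigenforms in i) and all $p\geq5$ prime to $N$. For $X=Y$, Theorem \ref{ss} shows that it fails whenever $\k>0$.

3) The case $m=1$ of Theorem \ref{order} proves the conjecture in \cite[Remark 4.5]{BS}. It also answers the question in \cite[Remark 1.2(2)]{BS}: the expansion of an eigenvector of all Hecke operators has order $\leq1$ mod $p$. The operator at $p$ cannot be omitted here; see Remark \ref{needp}.

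4) For $1<m<\infty$ we do not determine the best weights in assertion 1) of Theorem \ref{ss}.
\end{remark}

\subsection{Comments on earlier work}
For newforms of weight $2$ and large $p$, forms $f^\sharp$ of order $2$ and weight $0$ were constructed by Buium \cite{eigen} from $\d$-characters of modular Jacobians. See \cite{BP} for applications and \cite{dcc} for a converse in weight $0$. The existence statement in assertion 3) of Theorem \ref{ss} is a version of that construction. In \cite{newforms} Buium attached forms of order $2$ to newforms mod $p$ of weights between $3$ and $p$. Those forms are defined over ramified rings and have negative weight, so they are different from the forms (\ref{explicit}).

We take from \cite{BS} the idea of testing symmetry along the diagonal $q_1=q_2$. There the test is applied to the coefficients of a polynomial in $q'$. We apply it to the differential of the series and then use the Cartier operator, which treats all orders at once. For the divided differentials and conjugate derivations used below see \cite{book,BB}.

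\subsection{Plan of the paper}
Sections 2 and 3 recall the Hecke operators and compute them on a basic family of series $Dg$. Section 4 determines the $\d$-$p$-symmetric series and proves Theorem \ref{order}. Section 5 contains the multiplicity one theorem. Theorem \ref{main} is proved in Section 6 and Theorem \ref{ss} in Section 7.

\section{Hecke operators away from $p$}

Formulas stated over $R$ will be used over $R_m$ by reduction.

\subsection{Frobenii and derivations}
Let $\tau$ be the automorphism of $S$ that applies $\phi$ to the coefficients and fixes the variables. It commutes with $\phi$, and $F:=\phi\tau^{-1}$ is $R$-linear. Mod $p$ the map $F$ raises each variable to the $p$-th power, so $F$ is injective on every $S\otimes R_m$. Put $Vf=f(q^p,\d(q^p),\dots)$. Then $VF=FV$ and $\pi F=V\pi$.

The differential forms $\omega_j(q):=p^{-j}d(\phi^jq)$ have coefficients in $\bZ[q,q',\dots]$. Indeed, if $\omega_j(q)=\sum_ic_i\,dq^{(i)}$, then
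\begin{equation}\label{rec}
\omega_{j+1}(q)=\sum_i\phi(c_i)\left((q^{(i)})^{p-1}dq^{(i)}+dq^{(i+1)}\right).
\end{equation}
This also shows that $\omega_j(q)-dq^{(j)}$ is a combination of $dq,\dots,dq^{(j-1)}$. We may therefore define derivations $\theta_j$ of $S$ by
$$df=\sum_{j\geq 0}\theta_j(f)\,\eta_j,\qquad \eta_j:=\omega_j(q)/\phi^j(q).$$
On $S^0$ we have $\theta_0=\theta:=q\frac{d}{dq}$, and $\theta_j$ vanishes on $S^{j-1}$. Since $F^*\eta_j=p\eta_{j+1}$,
\begin{equation}\label{thetaF}
\theta_0F=0,\qquad\theta_{j+1}F=pF\theta_j.
\end{equation}
Thus the $\theta_j$ are the conjugates of $\theta$ used in \cite{book,BS}.

\subsection{The operator $D$}
The series $\Psi=\frac1p\log(\phi(q)/q^p)\in S^1$ satisfies
$$\Psi\equiv q'/q^p\bmod p,\qquad \pi\Psi=0,\qquad V\Psi=p\Psi,\qquad d\Psi=\eta_1-\eta_0.$$
For $g=\sum a_nq^n\in S^0$ define
\begin{equation}\label{D}
Dg:=\sum_{j\geq1}\frac{p^{j-1}}{j!}V(\theta^{j-1}g)\,\Psi^j\in S^1,\qquad g^{(-1)}:=\sum_{(n,p)=1}\frac{a_n}{n}q^n.
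\end{equation}
Then $Dg\equiv V(g)\Psi$ mod $p$. Since $\phi(q)=q^p\exp(p\Psi)$, Taylor's formula gives
\begin{equation}\label{taylor}
Fg=Vg+pD\theta g.
\end{equation}
Using $\theta V=pV\theta$, termwise computation in (\ref{D}) gives
\begin{equation}\label{dD}
\theta_0Dg=-Vg,\qquad\theta_1Dg=Fg,\qquad VDg=pDVg.
\end{equation}

We have $D1=\Psi$, and $D(q^n)=\d(q^n)/n$ for $n\neq0$ by (\ref{taylor}). Modulo any power of $p$ the first sum in (\ref{D}) is finite and $D$ is $q$-adically continuous. So for $g\in qR[[q]]$ we have $Dg\in S^1_+$, and in $K[[q,q']]$
\begin{equation}\label{DI}
Dg=\frac1p(F-V)Ig,\qquad Ig:=\sum_{n\geq 1}\frac{a_n}{n}q^n.
\end{equation}

\subsection{The operators $T_\k(n)$}
For $(n,p)=1$ and $l\in\bZ$ define, as in \cite[\S2.2]{BS},
$$T_l(n)f=n^{l-1}\sum_{uv=n}\epsilon(u)v^{-l}\sum_{\zeta^v=1}f(\zeta q^{u/v},\d(\zeta q^{u/v}),\dots).$$
On $S^0$ this is the classical operator: the coefficient of $q^j$ in $T_l(n)\sum a_iq^i$ is $\sum_{u|(n,j)}\epsilon(u)u^{l-1}a_{jn/u^2}$. In particular, on $S^0$ it commutes with $U$ and $V$, and $T_{l+2}(n)\theta=n\theta T_l(n)$.

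\begin{proposition}\label{away}
The operator $T_\k(n)$ commutes with $F$, and for $g\in S^0$
$$nT_\k(n)Dg=DT_{\k+2}(n)g,\qquad nT_\k(n)g^{(-1)}=(T_{\k+2}(n)g)^{(-1)}.$$
\end{proposition}

{\it Proof}. Each inner sum over $\zeta$ commutes with $\phi$ and $\tau$, hence with $F$. The substitution $q\mapsto\zeta q^{u/v}$ multiplies $\Psi$ by $u/v=n/v^2$. Hence
$$T_\k(n)(h\Psi^j)=n^{-j}(T_{\k+2j}(n)h)\Psi^j\qquad(h\in S^0).$$
Taking $h=V\theta^{j-1}g$ gives the first formula. The second follows from the formula for the coefficients. \qed

\section{Hecke operator at $p$}

\subsection{Symmetric series \cite{eigen,BS}}
Let ${\bf s}=(s_1,\dots,s_p)$ and ${\bf q}=(q_1,\dots,q_p)$ be variables, and put
$$A^r=R[[{\bf s}]][s_p^{-1}][{\bf s}',\dots,{\bf s}^{(r)}]\h,\qquad B^r=R[[{\bf q}]][(q_1\cdots q_p)^{-1}][{\bf q}',\dots,{\bf q}^{(r)}]\h.$$
Define $A^r_+$ and $B^r_+$ in the same way without inverting anything. Let $A,B,A_+,B_+$ be the unions over $r$, and let $\sigma_1,\dots,\sigma_p$ be the elementary symmetric polynomials in ${\bf q}$. The maps $A^r\ra B^r$ and $A^r_+\ra B^r_+$ given by $s_l^{(j)}\mapsto\d^j\sigma_l$ are injective and have torsion free cokernel (\cite[Lemma 9.10]{eigen}, \cite[\S3.1]{BS}). We treat them as inclusions.

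\begin{definition}
A $\d$-series $f$ over $R_m$ is {\it $\d$-$p$-symmetric}, or simply {\it symmetric}, if
$$\Sigma f:=\sum_{i=1}^pf(q_i,q_i',\dots)\in A\otimes R_m.$$
It is {\it Taylor symmetric} if it is holomorphic at infinity and $\Sigma f\in A_+\otimes R_m$. Let $\rho:A\ra S$ send $s_p^{(j)}$ to $q^{(j)}$ and all other variables to $0$. For symmetric $f$ put
$$\bU f:=\rho(\Sigma f),\qquad \bT f:=pT_\k(p)f:=\bU f+eVf.$$
\end{definition}

Our symmetric series are called Laurent $\d$-$p$-symmetric in \cite{BS}, where $\bU$ is written $pU$. Series of order $0$ are symmetric, and on them $\bU$ is $p$ times $U$. The maps $\Sigma$, $\rho$ and $A\ra B$ commute with $\phi$ and $\tau$. So $F$ preserves both kinds of symmetry and commutes with $\bT$. On series of order $0$ we write
$$T:=T_{\k+2}(p)=U+peV.$$

\subsection{Action on the series $Dg$}

\begin{proposition}\label{atp}
For $g\in S^0$ the series $Dg$ is symmetric. For $g\in qR[[q]]$ it is Taylor symmetric, and
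\begin{equation}\label{TD}
\bT Dg=DTg-g^{(-1)}.
\end{equation}
\end{proposition}

{\it Proof}. Let $g=\sum_{n\geq1}a_nq^n$, and let $N_n\in\bZ[{\bf s}]$ be the polynomial equal to $\sum_iq_i^n$. Differentiating the identity
$$\sum_{n\geq1}N_nt^n/n=-\log(1-s_1t+\dots-s_pt^p)$$
shows that $n$ divides $\partial N_n/\partial s_l$. So all partial derivatives of positive order of $G:=\sum a_nN_n/n\in K[[{\bf s}]]$ lie in $R[[{\bf s}]]$.

Let $\tilde s_l\in\bZ[{\bf s}]$ be the polynomial equal to $\sigma_l(q_1^p,\dots,q_p^p)$. Then $\phi(s_l)=\tilde s_l+py_l$, where $y_l\in\bZ[{\bf s},{\bf s}']$ has no constant term. By (\ref{DI}) and Taylor's formula,
$$\Sigma Dg=\frac{G(\phi({\bf s}))-G(\tilde{\bf s})}{p}=\sum_{\alpha\neq0}\frac{p^{|\alpha|-1}}{\alpha!}(\partial^\alpha G)(\tilde{\bf s})\,y^\alpha.$$
Since $v_p(\alpha!)\leq(|\alpha|-1)/(p-1)$, this sum converges in $A^1_+$. So $Dg$ is Taylor symmetric.

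The roots of $t^p-q$ have elementary symmetric functions $0,\dots,0,q$. Hence $\rho$ sends $G(\phi({\bf s}))$ to $FIUg$ and $G(\tilde{\bf s})$ to $pIg$. As $Ig=g^{(-1)}+\frac1pVIUg$, we get
$$\bU Dg=\tfrac1pFIUg-Ig=DUg-g^{(-1)}.$$
Adding $eVDg=peDVg$ gives (\ref{TD}).

Finally, $\Sigma D1=\Psi(s_p,s_p')\in A^1$. For $n<0$ we have $pnD(q^n)=F(q^n)-q^{pn}$, so $\Sigma D(q^n)\in A^1$ because $B^1/A^1$ is torsion free. The case of a general $g\in S^0$ follows by linearity and $p$-adic continuity. \qed

\section{Structure of $\d$-$p$-symmetric series}

For series $g_0,\dots,g_t$ of order $0$ over $R_m$ put
$$[g_0,\dots,g_t]:=g_0+\sum_{i=1}^tF^{i-1}Dg_i,$$
and set $g_i=0$ for $i>t$. We have $\pi[g_0,\dots,g_t]=g_0$ and
\begin{equation}\label{modp}
[g_0,\dots,g_t]\equiv g_0+\sum_{i=1}^tV^i(g_i)\left(\frac{q'}{q^p}\right)^{p^{i-1}}\mod p.
\end{equation}

\begin{theorem}\label{structure}
Let $1\leq m\leq\infty$. A $\d$-series $f$ over $R_m$ is symmetric if and only if it has the form $[g_0,\dots,g_t]$. The $g_i$ are then unique, and the following conditions are equivalent:

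a) $f$ is Taylor symmetric;

b) $f$ is holomorphic at infinity;

c) $g_0\in R_m[[q]]$, and $g_i\in qR_m[[q]]$ for $i\geq1$.
\end{theorem}

We call the $g_i$ the {\it coordinates} of $f$. For Taylor symmetric series in $k[[q]][q']$ this description is \cite[Theorems 4.1 and 4.2]{BS}. The proof needs two lemmas in characteristic $p$. In both of them $f$ is a symmetric series over $k$, and we write
$$df=\sum_{j\geq0}h_j\,\omega_j(q).$$

\begin{lemma}\label{diag}
We have $h_0\in k((q))$, and $h_j\in k((q^p))$ for $j\geq1$. If $f=f_1^p$, then $f_1$ is symmetric.
\end{lemma}

{\it Proof}. Let $G=\Sigma f\in A\otimes k$ and write $dG=\sum_{l,j}G_{lj}\,\omega_j(s_l)$ with $G_{lj}\in A\otimes k$. The chain rule over $\bZ$ gives $\omega_j(s_l)=\sum_i\phi^j(\partial\sigma_l/\partial q_i)\,\omega_j(q_i)$. Comparing the coefficients of $\omega_j(q_i)$, we obtain
\begin{equation}\label{chain}
h_j(q_i,q_i',\dots)=\sum_lG_{lj}\left(\frac{\partial\sigma_l}{\partial q_i}\right)^{p^j}.
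\end{equation}
Now $q_1-q_2$ divides $\partial\sigma_l/\partial q_1-\partial\sigma_l/\partial q_2$. Therefore
$$h_j(q_1,q_1',\dots)-h_j(q_2,q_2',\dots)\in(q_1-q_2)^{p^j}(B\otimes k).$$
Set $q_2=q_1$ and leave $q_2',q_2'',\dots$ unchanged. This shows that $h_j$ does not involve $q',q'',\dots$. For $j\geq1$, apply $\partial/\partial q_1$ before setting $q_2=q_1$. This gives $dh_j/dq=0$.

If $f=f_1^p$, all $h_j$ vanish. The determinant of $(\partial\sigma_l/\partial q_i)$ is $\pm\prod_{i<j}(q_i-q_j)$, and $B\otimes k$ is a domain. So (\ref{chain}) gives $dG=0$. Hence $G=G_1^p$ with $G_1\in A\otimes k$, and $\Sigma f_1=G_1$. \qed

\begin{lemma}\label{cartier}
We have $h_j=0$ for $j\geq2$.
\end{lemma}

{\it Proof}. The variables form a $p$-basis of $k((q))[q',\dots,q^{(r)}]$, so the Cartier operator $C$ is defined on its closed $1$-forms; cf. \cite[\S7]{nilp}. It is additive and satisfies
$$C(a^p\omega)=aC(\omega),\qquad C(da)=0,\qquad C(a^{p-1}da)=da.$$
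By (\ref{rec}), $C(\omega_j(q))=\omega_{j-1}(q)$ for $j\geq1$. By Lemma \ref{diag} we may write $h_j=u_j^p$ for $j\geq1$. Then
$$0=C(df)=C(h_0\,dq)+\sum_{j\geq1}u_j\,\omega_{j-1}(q).$$
The first term lies in $k((q))\,dq$, and the $\omega_j(q)$ are linearly independent. So $u_j=0$ for $j\geq2$. \qed

\medskip

{\it Proof of Theorem \ref{structure}}. Every $[g_0,\dots,g_t]$ is symmetric by Proposition \ref{atp}. If such a series vanishes, then (\ref{modp}) shows that $p$ divides all $g_i$. Dividing by $p$ and repeating proves uniqueness.

Let $f$ be symmetric, and first let $m=1$. We use induction on the total degree of $f$ in $q',q'',\dots$. By the two lemmas,
$$df=h_0\,dq+h_1(q^{p-1}dq+dq'),\qquad h_0\in k((q)),\quad h_1\in k((q^p)).$$
So $d(f-h_1q')\in k((q))\,dq$, and therefore $d(f-h_1q'-\pi f)=0$. This means that
$$f=\pi f+h_1q'+f_1^p,\qquad\pi f_1=0.$$
The series $\pi f+h_1q'$ has the shape (\ref{modp}). So $f_1^p$ is symmetric, and by Lemma \ref{diag} so is $f_1$. Either $f_1=0$, or $f_1$ has smaller degree than $f$. The shape (\ref{modp}) is preserved by taking $p$-th powers, which completes the induction.

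Let $1<m<\infty$. Lift the coordinates of $f$ mod $p$ to $S^0$ and subtract the resulting series from $f$. The difference is $pf_1$ for a series $f_1$ over $R_{m-1}$. This series is symmetric because $B/A$ is torsion free, so induction on $m$ applies.

Let $m=\infty$ and $f\in S^r$. By uniqueness, the coordinates of the reductions of $f$ define a sequence $g_0,g_1,\dots$ in $S^0$. By (\ref{thetaF}) and (\ref{dD}),
$$\theta_jf=p^{j-1}F^j(g_j-pVg_{j+1})\qquad(j\geq1)$$
holds modulo every power of $p$, hence in $S$. So $g_j=pVg_{j+1}$ for all $j>r$. Iterating gives $g_j=0$ for $j>r$, and $f=[g_0,\dots,g_r]$.

Proposition \ref{atp} shows that c) implies a), and a) implies b) by definition. If b) holds, then c) holds mod $p$ by (\ref{modp}). Subtract a series satisfying c), divide by $p$, and repeat. This gives c). \qed

\medskip

{\it Proof of Theorem \ref{order}}. The module $\sum_{i\geq0}p^iS^{i+1}$ is stable under $\tau$. It is stable under $\phi$ because $\phi(p^iy)=p^iy^p+p^{i+1}\d y$. So it contains every $[g_0,\dots,g_t]$ over $R$, and mod $p^m$ its elements have order $\leq m$.

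The symmetric series $F^{m-1}Dq$ has order exactly $m$ over $R_m$, since $\theta_mF^{m-1}Dq=p^{m-1}\phi^m(q)$. \qed

\section{Multiplicity one}

Let $1\leq m\leq\infty$. For any $g\in qR_m[[q]]$ define
\begin{equation}\label{sharp}
g^\sharp:=[g^{(-1)},-Ug,eg]=g^{(-1)}-DUg+eFDg.
\end{equation}
This series is primitive and Taylor symmetric. By (\ref{thetaF}), (\ref{dD}) and the identity $\theta g^{(-1)}=g-VUg$,
\begin{equation}\label{dsharp}
\theta_0g^\sharp=g,\qquad\theta_1g^\sharp=-FTg,\qquad\theta_2g^\sharp=peF^2g.
\end{equation}
For $m=\infty$, formula (\ref{DI}) and $VI=pIV$ give $pg^\sharp=eF^2Ig-FITg+pIg$. For an eigenvector this is (\ref{explicit}).

\begin{theorem}\label{equiv}
The map $\sharp$ is injective. For all $g\in qR_m[[q]]$ and $(n,p)=1$,
$$nT_\k(n)g^\sharp=(T_{\k+2}(n)g)^\sharp,\qquad\bT g^\sharp=(Tg)^\sharp.$$
\end{theorem}

The converse uses only the operator at $p$.

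\begin{theorem}\label{multone}
Let $f$ be a Taylor symmetric series over $R_m$ such that $\bT^jf$ is primitive for all $j\geq0$. Then $f=g^\sharp$ with $g=\theta_0f\in qR_m[[q]]$. In particular this holds if $f$ is a primitive eigenvector of $\bT$.
\end{theorem}

{\it Proof of Theorem \ref{equiv}}. Injectivity follows from (\ref{dsharp}), and the first formula from Proposition \ref{away}. By (\ref{TD}),
$$\bT g^\sharp=(Ug)^{(-1)}-DTUg+eFDTg-e(F-V)g^{(-1)}.$$
By (\ref{taylor}), $(F-V)g^{(-1)}=pD(g-VUg)$. Also
$$TU+pe(1-VU)=U^2+pe=UT,\qquad(Ug)^{(-1)}=(Tg)^{(-1)}.$$
Hence $\bT g^\sharp=(Tg)^{(-1)}-DUTg+eFDTg=(Tg)^\sharp$. \qed

\medskip

{\it Proof of Theorem \ref{multone}}. If $f=[g_0,g_1,\dots]$, then $g=\theta g_0-Vg_1$, which lies in $qR_m[[q]]$. Write $f-g^\sharp=[h_0,h_1,\dots]$. This series is killed by $\theta_0$, so $\theta h_0=Vh_1$. Comparing coefficients gives $h_0=VUh_0$ and $h_1=p\theta Uh_0$. By (\ref{taylor}), $h_0+Dh_1=FUh_0$. Hence
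$$f-g^\sharp=Ff_1,\qquad f_1:=[Uh_0,h_2,h_3,\dots].$$
By the hypothesis and Theorem \ref{equiv}, all the series $\bT^jFf_1$ are primitive. Since $U\pi F=UV\pi=\pi$, we get $\pi\bT^jf_1=0$ for all $j\geq0$.

It remains to show that a Taylor symmetric series with this last property is zero. Write it as $f_1=[0,u_1,\dots,u_t]$. By (\ref{TD}),
$$0=\pi\bT f_1=-\sum_{i=1}^tV^{i-1}\big(u_i^{(-1)}\big).$$
The terms of this sum involve disjoint sets of powers of $q$, so all $u_i^{(-1)}$ vanish. Then (\ref{TD}) gives $\bT f_1=[0,Tu_1,\dots,Tu_t]$, and we may repeat the argument with $\bT f_1$. Thus $(T^ju_i)^{(-1)}=0$ for all $i,j$.

For $(n,p)=1$, the coefficient of $q^n$ in $T^j\sum a_lq^l$ is $a_{np^j}$ plus a combination of the $a_{np^s}$ with $s<j$. Induction on $j$ now shows that all coefficients of each $u_i$ vanish. \qed

\section{$\d$-modular forms}

\subsection{Review of classical and $p$-adic modular forms \cite{Katz,Gouvea,Gross}}
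We use the model of $Y$ with $\mu_N$-level structures, so that $Y$ and the cusp $\infty$ are defined over $\bZ_p$. The Hasse invariant $H=E_{p-1}$ mod $p$ has expansion $1$ and simple zeros at the supersingular points. Over $k$, the operator $\theta$ raises weights by $p+1$, and $V$ multiplies weights and filtrations by $p$.

Put $\cM_n:=E(M^0_{Y_{ord}}(n))\subset S^0$. This is Katz's module of $p$-adic modular forms of weight $n$, with no condition at the cusps. It is $p$-adically complete, and $S^0/\cM_n$ is torsion free. It is stable under $U$, $V$ and $\tau^{\pm1}$, and $\theta\cM_n\subset\cM_{n+2}$.

Multiplying by powers of $E_{p-1}^{p^{m-1}}$ shows that $\cM_n\otimes R_m$ depends only on $n$ mod $(p-1)p^{m-1}$. Since $g^{(-1)}\equiv\theta^{(p-1)p^{m-1}-1}g$ mod $p^m$, we have
\begin{equation}\label{minusone}
g\in\cM_{\k+2}\ \Longrightarrow\ g^{(-1)}\in\cM_\k.
\end{equation}

Let $P\in M^0_{Y_{ord}}(2)$ be the form with expansion $E_2/12$. The Serre derivation $\partial$ acts in weight $n$ as $\theta-nP$ and is regular on all of $Y$. Ramanujan's equation reads $\partial P=-P^2-E_4/144$. If $x$ is an \'etale coordinate on an open subset of $Y$, then $\partial x$ is a nowhere vanishing form of weight $2$, by the Kodaira--Spencer isomorphism.

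\subsection{Review of $\d$-modular forms \cite{book,igusa,BS}}
We use the following facts; see \cite[\S2.2]{igusa} and \cite[\S6.3]{BS}.

1) $M^r_X(w)$ is the module of sections of a line bundle on the affine formal scheme $J^r(X)$. If $Z\subset X$ has an \'etale coordinate $x$ and $L$ has a basis $\xi$ on $Z$, then $M^r_Z(w)=\cO(Z)[x',\dots,x^{(r)}]\h\cdot\xi^w$. The rings $\cO^r(\bV_X)$ are domains, and restriction to smaller open sets is injective.

2) The maps $E:M^r_X(w)\ra S^r$ commute with $\phi$. They are injective and have torsion free cokernel (the {\it $\d$-expansion principle}).

3) There are forms $f^1\in M^1_Y(-1-\phi)$ and $f^2\in M^2_Y(-1-\phi^2)$ with expansions $\Psi$ and $\phi(\Psi)+p\Psi$; here the superscripts are indices. There is an invertible form $f^\partial\in M^1_{Y_{ord}}(\phi-1)$ with expansion $1$, and $f^\partial\equiv E_{p-1}$ mod $p$ \cite{Barcau}.

4) There are derivations $\partial_j$ of $\cO^r(\bV_X)$ such that, on $\cO(\bV_X)$, we have $\partial_j\phi^j=p^j\phi^j\partial$ and $\partial_j\phi^i=0$ for $i\neq j$. They raise weights by $2\phi^j$. Put $P_j=\phi^j(P)$. For $h$ of weight $\sum a_j\phi^j$, the form
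\begin{equation}\label{Theta}
\Theta_jh:=\partial_jh+a_jp^jP_jh
\end{equation}
on the ordinary locus has expansion $\theta_jE(h)$.

Multiplying by products of the $\phi^j(f^\partial)^{\pm1}$ shows that $E(M^r_{Y_{ord}}(w))$ depends only on $r$ and $n=deg(w)$. Denote it by $\cD^r_n$, and put $\cD_n=\bigcup_r\cD^r_n$. Then $\Psi\in\cD^1_{-2}$ and $\phi\cD^r_n\subset\cD^{r+1}_n$, and $S/\cD_n$ is torsion free.

\subsection{Application to symmetric series and eigenforms}

\begin{theorem}\label{crit}
Let $1\leq m\leq\infty$. A series $f=[g_0,\dots,g_t]$ over $R_m$ lies in $\cD_\k\otimes R_m$ if and only if
$$g_0\in\cM_\k\otimes R_m,\qquad g_1,\dots,g_t\in\cM_{\k+2}\otimes R_m.$$
In that case it lies in $\cD^t_\k\otimes R_m$.
\end{theorem}

Together with Theorem \ref{structure}, this describes all symmetric $\d$-Fourier expansions, whether or not they are eigenvectors. We first prove two lemmas.

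\begin{lemma}\label{lead}
Let $X$ be $Y$ or $Y_{ord}$. Suppose that $\sum_{j=0}^ch_j\Psi^j$, with $h_j\in k((q))$, comes from $M^r_X(w)$. Then $h_c$ is the expansion of a section of $L^{w(p)+2pc}$ on $X\otimes k$.
\end{lemma}

{\it Proof}. We may assume $h_c\neq0$. With $Z,x,\xi$ as in 1), the form is congruent mod $p$ to $u\,\xi^{w(p)}$, where $u\in\cO(Z\otimes k)[x',\dots,x^{(r)}]$. Mod $p$, the expansion of $x^{(j)}$ is $(dx/dq)^{p^j}q^{(j)}$ plus a series of order $<j$. Here $dx/dq\neq0$, because $\theta x=E(\partial x)$.

It follows that $u$ involves only $x'$ and has degree $c$ in $x'$. If $u_c$ is its leading coefficient, then $h_c$ is the expansion of $u_c\,\xi^{w(p)}(\partial x)^{pc}$. These local sections have the same expansion, so they glue. \qed

\begin{lemma}\label{cusps}
Let $g\in R_m[[q]]$ be an eigenvector of all $T_{\k+2}(n)$, $(n,p)=1$. Then $g$ is modular of weight $\k+2$ if and only if $g\in\cM_{\k+2}\otimes R_m$. In that case the corresponding form is holomorphic at every cusp.
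\end{lemma}

{\it Proof}. It suffices to treat $m<\infty$. A modular series lies in $\cM_{\k+2}\otimes R_m$ because $Y_{ord}$ is affine.

Conversely, let $g$ be the expansion of a section $h$ of $L^{\k+2}$ on $Y_{ord}\otimes R_m$. Choose a prime $\ell\equiv1$ mod $Np$. By the expansion principle, $h$ is an eigenvector of the geometric Hecke operator at $\ell$. At every cusp this operator acts on expansions by
$$\sum c_jt^j\mapsto\sum c_{\ell j}t^j+\ell^{\k+1}\sum c_jt^{\ell j};$$
see \cite[\S1.11]{Katz}. It multiplies the order of a pole by $\ell$, so $h$ has no pole at any cusp. For a large multiple $\nu$ of $p^{m-1}$, the form $E_{p-1}^\nu h$ is then classical and has expansion $g$. \qed

\medskip

{\it Proof of Theorem \ref{crit}}. Let $g\in\cM_{\k+2}$. Then $V\theta^{j-1}g\in\cM_{\k+2j}$ and $\Psi^j\in\cD^1_{-2j}$. Since $\cD^1_\k$ is complete, (\ref{D}) gives $Dg\in\cD^1_\k$. Hence $F^{i-1}Dg=\phi^{i-1}D\tau^{1-i}g\in\cD^i_\k$. This proves sufficiency and the last assertion.

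For necessity, first let $m=1$. By (\ref{modp}), $f=\sum_{j\leq c}h_j\Psi^j$ with $h_j\in k((q))$. Lemma \ref{lead} gives $h_c\in\cM_{\k+2c}\otimes k$. So $h_c\Psi^c\in\cD_\k\otimes k$, and we may subtract it and continue. Thus $h_j\in\cM_{\k+2j}\otimes k$ for all $j$. Now $g_0=h_0$ and $g_i=U^ih_{p^{i-1}}$, and $2p^{i-1}\equiv2$ mod $p-1$. This settles $m=1$.

For $1<m<\infty$, choose $\tilde g_0\in\cM_\k$ and $\tilde g_i\in\cM_{\k+2}$ congruent to the coordinates mod $p$. Since $S/\cD_\k$ is torsion free, $(f-[\tilde g_0,\dots,\tilde g_t])/p$ lies in $\cD_\k\otimes R_{m-1}$. Its coordinates are the $(g_i-\tilde g_i)/p$, so induction applies. The case $m=\infty$ follows because the $\cM_n$ are closed in $S^0$. \qed

\medskip

{\it Proof of Theorem \ref{main}}. Let $g$ be as in i). By Theorem \ref{equiv}, $g^\sharp$ is a primitive eigenvector with the same eigenvalues. By Lemma \ref{cusps}, (\ref{minusone}) and Theorem \ref{crit}, it comes from $M^2_{Y_{ord}}(\k)$.

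Conversely, let $f$ be as in ii). It is Taylor symmetric by Theorem \ref{structure}, so $f=g^\sharp$ by Theorem \ref{multone}. By Theorem \ref{equiv}, $g$ is unique and is an eigenvector with the same eigenvalues. Theorem \ref{crit} gives $g^{(-1)}\in\cM_\k\otimes R_m$ and $Ug\in\cM_{\k+2}\otimes R_m$. Hence
$$g=\theta g^{(-1)}+VUg\in\cM_{\k+2}\otimes R_m,$$
and $g$ is modular of weight $\k+2$ by Lemma \ref{cusps}. \qed

\begin{remark}\label{needp}
The series $J=\frac1p\left(\Psi^p\phi^2(\Psi)-\phi(\Psi)^{p+1}\right)$ lies in $S$, hence in $\cD_{-2p-2}$. The substitution $q\mapsto\zeta q^{u/v}$ multiplies it by $(u/v)^{p+1}$, so it is an eigenvector of all Hecke operators away from $p$. But $J\equiv\Psi^p(\d\Psi)^p-\Psi^{p^2}\d\Psi$ mod $p$, and this has order $2$.
\end{remark}

\section{Supersingular points}

\subsection{Forms mod $p^m$}
{\it Proof of Theorem \ref{ss}, 1)}. Let $g^\sharp$ come from $G\in M^2_{Y_{ord}}(\k)$. For a large multiple $\nu$ of $p^{m-1}$, the form $E_{p-1}^\nu G$ mod $p^m$ extends to $Y$, and its expansion is still $g^\sharp$. For a local basis $\xi$ of $L$ we have $\phi(\xi)^\nu\equiv\xi^{p\nu}$ mod $p^m$. So the extension is a section mod $p^m$ of the line bundle of weight $w=\k+\nu(\phi-1)$. It lifts to $M^2_Y(w)$ because $J^2(Y)$ is affine. \qed

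\medskip

{\it Proof of Theorem \ref{ss}, 2)}. We work mod $p$, where the line bundle of weight $w$ is the pull-back of $L^{w(p)}$. Since $\k\geq1$, we have $g^\sharp=\theta^{p-2}g-\lambda_pV(g)\Psi$. Let $h_0$ and $h_1$ be the classical forms with expansions $\theta^{p-2}g$ and $Vg$, of weights $\k+p(p-1)$ and $p(\k+2)$. Then
$$G:=H^{\k-p}h_0-\lambda_pH^{-1}h_1f^1\in M^1_{Y_{ord}}(\k\phi)\otimes k$$
has expansion $g^\sharp$. It has poles of order at most $p-1$ above the supersingular points. By (\ref{Theta}) and (\ref{dsharp}), $\partial_0G$ has expansion $g$. So $\partial_0G=H^\k g$, which has no poles.

Near a supersingular point, choose $x$ vanishing at that point and write $G=u\,\phi(\xi)^\k$. The derivation $\nabla=(\partial x)^{-1}\partial_0$ of $\cO(Z\otimes k)[x']$ satisfies $\nabla x=1$. Since $\partial_0\phi(\xi)=0$, the function $\nabla u$ is regular. If $u=x^{-n}u_0$ with $0<n<p$ and $x\nmid u_0$, then
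$$\nabla u=-nx^{-n-1}u_0+x^{-n}\nabla u_0$$
has a pole. So $u$ is regular, and $G\in M^1_Y(\k\phi)\otimes k$. Multiplying by powers of $H$ gives every $w$ of degree $\k$ with $w(p)\geq p\k$.

Conversely, assume the additional hypotheses, and let $g^\sharp$ come from $G\in M^r_Y(w)$. Mod $p$ the form $\partial_1G$ has expansion $-\lambda_pVg$. By Lemma \ref{lead}, $Vg$ is the expansion of a section of $L^{w(p)+2p}$ on $Y\otimes k$. If $w(p)<p\k$, then $H$ divides $h_1$. This is impossible, since $Vg$ has filtration $p(\k+2)$. \qed

\subsection{The Ramanujan form}
Let $\cK$ be the fraction field of $\bigcup_r\cO^r(\bV_Y)$, viewed inside the corresponding field for $Y_{ord}$. It is stable under $\phi$ and the $\partial_j$. A quotient of two $\d$-modular forms has a weight and an expansion, and (\ref{Theta}) applies to it. The next two lemmas are related to the results on $E_2$ in \cite{CGJ}; we prove them directly.

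\begin{lemma}\label{deg1}
For all $j\geq0$ we have $P_j\notin\cK$.
\end{lemma}

{\it Proof}. Since $\theta_0\Psi=-1$ and $\theta_1\Psi=1$, the $\d$-expansion principle gives $\Theta_1f^1=f^\partial$ and
\begin{equation}\label{barcau}
(\partial_0f^1-Pf^1)(\partial_1f^1-pP_1f^1)=-1;
\end{equation}
cf. \cite{Barcau}. In particular $\partial_1f^1\equiv E_{p-1}$ mod $p$.

A non-zero $\d$-function $b$ on $\bV_Y$ cannot vanish on a whole residue class. Indeed, in \'etale coordinates $t$ centered in that class, $b$ is a non-zero power series in $t,t',\dots$. The substitution $t=pz$ is injective on such series, because over $K$ it rescales the variables $\phi^i(t)$. It turns $b$ into a non-zero restricted series in $z,z',\dots$, and these variables take arbitrary values mod $p$.

Suppose that $P_j\in\cK$. Choose a point of $\bV_Y(R)$ with supersingular reduction at which a denominator of $P_j$ does not vanish. Let $y\in K$ be the value of $P_j$ there. Applying $\phi^j$ to (\ref{barcau}) and evaluating, we get
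$$(\alpha-\gamma y)(\beta-p\gamma\phi(y))=-1,\qquad\alpha,\gamma\in R,\quad\beta\in pR.$$
If $\gamma y\in R$, the left side lies in $pR$. If $n=v_p(\gamma y)<0$, the left side has valuation $2n+1\neq 0$. Both are impossible. \qed

\begin{lemma}\label{deg2}
There is no relation $P^2+\alpha P+\beta=0$ with $\alpha,\beta\in\cK$ in which $\alpha$ is a quotient of forms and has weight $2$.
\end{lemma}

{\it Proof}. Given such a relation, put $Q=2P+\alpha$. Then $Q\notin\cK$ and $Q^2\in\cK$. So $\partial_jQ\in\cK Q$ for all $j$, and $\cK\cap\cK Q=0$. For $j\geq1$ we have $\partial_jQ=\partial_j\alpha\in\cK$, hence $\partial_jQ=0$. By Ramanujan's equation,
$$\partial_0Q\equiv-2P^2\equiv\alpha Q\mod\cK.$$
Hence $\partial_0Q=\alpha Q$, that is, $\Theta_0Q=Q^2$.

So $z=-1/E(Q)$ satisfies $dz=dq/q$ in the fraction field of some $S^r$. Being killed by $\partial/\partial q',\dots,\partial/\partial q^{(r)}$, the element $z$ lies in the field $S^0[1/p]$. There $\theta z$ has constant term $0$, which contradicts $\theta z=1$. \qed

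\subsection{Characteristic zero}
{\it Proof of Theorem \ref{ss}, 3): necessity}. Let $g^\sharp=E(G)$ with $G\in M^r_Y(w)$ and $w=\sum a_j\phi^j$. By (\ref{Theta}) and Lemma \ref{deg1}, if $\theta_j$ kills the expansion of a non-zero form on $Y$, then $\phi^j$ does not occur in the weight of that form.

If $a_0=0$, then $\partial_0G$ has expansion $g$, which is killed by all $\theta_j$ with $j\geq1$. So $w=0$. If $a_2=0$, then $\partial_2G$ has expansion $peF^2g$, which is killed by $\theta_0$. So $a_0=0$, and again $w=0$.

Suppose that $a_0a_2\neq0$. Both $h=G$ and $h=f^2$ satisfy $\Theta_0\Theta_2h=0$ and $\Theta_0h\cdot\Theta_2h\neq0$. For $G$ this follows from (\ref{dsharp}). For $f^2$ it follows from $\theta_0E(f^2)=-p$ and $\theta_2E(f^2)=p$. Expanding by (\ref{Theta}) and using $\partial_0P_2=0$, we find
$$\Theta_0h\cdot\Theta_2h=\Theta_0h\cdot\Theta_2h-h\,\Theta_0\Theta_2h=\partial_0h\cdot\partial_2h-h\,\partial_0\partial_2h\in\cK^\times.$$
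After division by a constant multiple of $h^2$, the two cases read
$$(P+u)(P_2+v)=c,\qquad(P+\tilde u)(P_2+\tilde v)=\tilde c.$$
Here $u=\partial_0G/(a_0G)$ and $\tilde u=-\partial_0f^2/f^2$ have weight $2$, the elements $v,\tilde v\in\cK$ have weight $2\phi^2$, and $c,\tilde c\in\cK^\times$ have weight $2+2\phi^2$. Eliminating $P_2$ shows that $P$ is a root of
$$(v-\tilde v)(t+u)(t+\tilde u)-c(t+\tilde u)+\tilde c(t+u)\in\cK[t].$$
By Lemmas \ref{deg1} and \ref{deg2} this polynomial is zero. Setting $t=-u$ gives $u=\tilde u$. Hence $\Theta_0G/(a_0G)=-\Theta_0f^2/f^2$, that is,
$$g\cdot E(f^2)=pa_0\,g^\sharp.$$
Applying $\theta_0\theta_2$ gives $p\,\theta g=0$, a contradiction.

Thus $w=0$ and $\k=0$. The form in $M^0_{Y_{ord}}(2)$ with expansion $g$ equals $\partial_0G$. Setting $x'=x''=\dots=0$ in local coordinates shows that it extends to $Y$. By Lemma \ref{cusps} it is holomorphic at the cusps. So it is a section of $L^2$ on $X_1(N)\otimes R_m$ for every $m$, and hence it is classical. \qed

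\medskip

{\it Proof of Theorem \ref{ss}, 3): sufficiency}. Let $\k=0$, and let $g$ be classical of weight $2$. The geometric Hecke operator at $p$ sends $g$ to $Ug+pV\langle p\rangle g$. Put $h=\langle p\rangle g-\epsilon(p)g$. Since $Tg=\lambda_pg$, both $h$ and $Vh$ are classical forms of weight $2$ and level $N$. If $h\neq0$, divide it by the largest possible power of $p$. The reduction of $h$ then has filtration $2$, so that of $Vh$ has filtration $2p$, which is absurd. Hence $\langle p\rangle g=\epsilon(p)g$, and the geometric operator acts on $g$ by $\lambda_p$.

For $j=0,1,2$ let $x_j:J^2(Y)\ra Y$ be the $R$-morphism which acts as $\phi^j$ on functions defined over $\bZ_p$. Then $E\circ x_j^*=F^j\circ E$, and mod $p$ the map $x_j$ is $x_0$ followed by the $j$-th power of the Frobenius $Fr$.

The correspondence $T(p)$ is finite flat of degree $p+1$ over $Y$. By the Eichler--Shimura congruence it reduces mod $p$ to $\langle p\rangle Fr+Fr^t$ \cite{DR,Gross}. So the relative divisors
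$$T(p)(x_1)\qquad\text{and}\qquad p\,[x_0]+[\langle p\rangle x_2]$$
define two morphisms from $J^2(Y)$ to the smooth affine scheme $Sym^{p+1}Y$ which agree mod $p$. Such morphisms induce the same map on $p$-adically completed de Rham cohomology, by its comparison with crystalline cohomology \cite[\S7]{BO}.

Let $\omega$ be the $1$-form on $Y$ with expansion $g\,dq/q$. The form $\sum pr_i^*\omega$ on $Y^{p+1}$ descends to a closed form on $Sym^{p+1}Y$. Comparing its two pull-backs, we find $G\in\cO^2(Y)$ with
$$dG=p\,x_0^*\omega-\lambda_p\,x_1^*\omega+\epsilon(p)\,x_2^*\omega.$$
The expansion of $x_j^*\omega$ is $p^jF^j(g)\eta_j$. By (\ref{dsharp}), $dE(G)=p\,dg^\sharp$. After adding a constant to $G$ we have $E(G)=pg^\sharp$. The $\d$-expansion principle now shows that $g^\sharp$ comes from $M^2_Y(0)$. \qed

\end{document}
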